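\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}
\def\cL{\mathcal L}
\DeclareMathOperator*{\Res}{Res}

\title[Pantograph systems with several delays]{Connection formulae and completeness for pantograph systems with several delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system $y'(x)+By(x)=\sum_{j=1}^mA_jy(q_jx)$, where $1>q_1>\dots>q_m>0$ and $\det B\det A_m\ne0$. For a scalar equation with one delay, Zhang expanded the entire solution, in a half-plane, in canonical solutions at infinity. We extend his formula to the general system, with no commensurability or non-resonance condition. We then show that every solution, along any ray and with any continuous initial function, is the sum of a unique series of canonical solutions and of a term from an explicit finite-dimensional space. The canonical solutions are complete on the positive axis exactly when all eigenvalues of $B$ have positive real part. The terms of the series must in general be grouped, and the range of convergence we obtain is optimal when $B$ has at most one imaginary eigenvalue.

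\bigskip
\noindent{\bf Mathematics Subject Classification 2020:} 34K06, 34M40, 39A45
\end{abstract}

\maketitle

\section*{Introduction}

Let $0<q<1$ and $\alpha=q^\mu$. The pantograph equation
\begin{equation}\label{scalar}
y'(x)=\alpha y(qx)-y(x)
\end{equation}
has a unique entire solution $F$ with $F(0)=1$. It also has the solutions $x^{-\mu_k}G(\mu_k;q,1/x)$, $k\in\ZZ$, where
$$
\mu_k=\mu+k\kappa i,\qquad \kappa=-\frac{2\pi}{\ln q},\qquad G(a;q,z)=\sum_{n\ge0}\frac{(a)_nq^{n(n+1)/2}}{(q;q)_n}(-z)^n .
$$
Zhang \cite[Theorem 1.1]{Zh} proved that, for $\Re x>0$ and $\mu\notin\ZZ_{\le0}+\kappa i\ZZ$,
\begin{equation}\label{zhang}
F(x)=\frac{\kappa\,(\alpha;q)_\infty}{2\pi\,(q;q)_\infty}\sum_{k\in\ZZ}\Gamma(\mu_k)\,x^{-\mu_k}G(\mu_k;q,1/x).
\end{equation}
His proof uses the modular transformation of the theta function, and so depends on there being a single ratio $q$. In this paper we treat the system
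\begin{equation}\label{system}
\cL y(x):=y'(x)+By(x)-\sum_{j=1}^mA_j\,y(q_jx)=0,\qquad 1>q_1>\dots>q_m=q>0,
\end{equation}
where $B,A_1,\dots,A_m$ are complex $d\times d$ matrices. Our only hypothesis is
$$
\det B\,\det A_m\neq0,
$$
which for \eqref{scalar} says that $\alpha\ne0$. We extend \eqref{zhang} from one equation to \eqref{system}, from the entire solution to all solutions, and from a half-plane to all directions.

The closest earlier result on arbitrary solutions is due to Kato and McLeod \cite[Theorem 3]{KM}. They represent each solution of \eqref{scalar}, for large positive $x$, by a series in $1/x$ whose coefficients are periodic in $\ln x$. Theorem \ref{thm:all} below is, for that equation and that direction, a form of their result with explicit coefficients and an exact range. Asymptotic results for systems with one delay are in \cite{CD,Is,Lim}, and for the scalar equation with imaginary $B$ in \cite{PB}. Dirichlet-type series for the entire solution with several delays are given in \cite{LL,DGT}, and a connection formula for a non-homogeneous scalar equation with one delay in \cite{Da}. We do not know of an earlier expansion of the solutions of \eqref{system} in canonical solutions at infinity.

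Several of our tools are classical. Residue expansions for equations with constant delays are described in \cite{BC}, and for such equations the completeness of the eigenfunctions is tied to $\det A_m\ne0$ \cite{Ma}. Mellin--Barnes integrals on horizontal lines are used in \cite{DGT} for $y'(x)=-y(qx)$. Lemma \ref{lem:Phi} adapts the reduction of Fuchsian $q$-difference systems \cite{Sa}, and the kernels of Section \ref{sec:diff} are of N\"orlund's type \cite{No}.

\subsection*{Organization of the paper}
The results are stated in Section \ref{sec:results}, and the connection formula is proved in Section \ref{sec:res}. For an arbitrary solution we proceed in three steps.
\begin{enumerate}
\item The Mellin transform, which need not converge, formally satisfies a first order difference equation. We solve that equation by an explicit integral (\S\ref{sub:V}).
\item We estimate the integral on the curve $q^{-\Re s}=|\Im s|$. The difference equation is stable in both directions leading away from this curve, so the estimate spreads to a half-plane (\S\ref{sub:key}).
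\item We invert the transform and sum the residues (Section \ref{sec:end}).
\end{enumerate}
Section \ref{sec:sharp} contains the counterexamples.

\subsection*{Notations}
\begin{itemize}
\item $\tilde\CC^*$ is the Riemann surface of the logarithm, and $\NN=\{0,1,\dots\}$.
\item $\lambda_j=-\ln q_j$, $\lambda=\lambda_m$, and $q_0=1$.
\item We write $s=\sigma+it$ and $\langle t\rangle=(1+t^2)^{1/2}$. The letter $C$ denotes positive constants that may change from line to line.
\item $(a)_n=\prod_{0\le j<n}(a+j)$ and $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$.
\end{itemize}

\section{Preliminary constructions and statement of results}\label{sec:results}

Replacing $y(x)$ by $y(x_0x)$ multiplies $B$ and the $A_j$ by $x_0$. Since the spectrum of $B$ may lie anywhere in $\CC^*$, results stated along the positive axis apply to every ray.

\subsection{Characteristic roots and canonical solutions}
For $v\in\CC^d$ we have
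\begin{equation}\label{power}
\cL(x^{-s}v)=x^{-s}\Delta(s)v-s\,x^{-s-1}v,\qquad \Delta(s)=B-\sum_{j}A_je^{\lambda_js}.
\end{equation}
Uniformly in $t$,
\begin{equation}\label{Delta}
\Delta(s)=B+o(1)\quad(\sigma\to-\infty),\qquad \Delta(s)=-e^{\lambda s}(A_m+o(1))\quad(\sigma\to+\infty).
\end{equation}
Hence the zero set $Z$ of $\det\Delta$ lies in a vertical strip. Let $\Omega\subset\CC/\ZZ$ be the set of classes that meet $Z\cup\{0\}$. A \emph{canonical solution of class} $\omega\in\Omega$ is a solution of \eqref{system} on $\tilde\CC^*$ of the form
$$
x^{-\rho}\sum_{l=0}^Lg_l(1/x)\log^lx,\qquad \rho\in\omega,\quad g_l\text{ entire}.
$$
For \eqref{scalar} these are the multiples of the functions $x^{-\mu_k}G(\mu_k;q,1/x)$.

A real sequence $(T_k)_{k\in\ZZ}$ is \emph{admissible} if $T_{-1}<0<T_0$, $\inf(T_{k+1}-T_k)>0$, and $\Delta^{-1}$ is bounded on the union of the lines $t=T_k$.

\begin{lemma}
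There is an admissible sequence with $T_k\in[k+\frac14,k+\frac34]$.
\end{lemma}
\begin{proof}
By \eqref{Delta}, $\Delta^{-1}$ is bounded outside some strip $|\sigma|\le c$. For $|\zeta_1|=\dots=|\zeta_m|=1$, the quantity
$$
\max_{1/4\le t\le3/4}\ \min_{|\sigma|\le c}\Bigl|\det\Bigl(B-\sum_j\zeta_jA_je^{\lambda_js}\Bigr)\Bigr|
$$
is positive, because the determinant is a non-zero entire function of $s$. It is continuous in $\zeta$, so it has a positive lower bound. Now take $\zeta_j=e^{i\lambda_jk}$.
\end{proof}

We fix any admissible sequence and set
$$
{\sum_\omega}'f_\omega=\sum_{k\in\ZZ}\Bigl(\sum_{\omega\in\Omega,\ T_{k-1}<\Im\omega<T_k}f_\omega\Bigr).
$$
The inner sums, called brackets, are finite. Convergence means that the two ends of the outer series converge separately. For \eqref{scalar} the $T_k$ can be chosen so as to separate the $\mu_k$.

\subsection{A matrix analogue of $\Gamma(s)/(\alpha q^{-s};q)_\infty$}

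\begin{lemma}\label{lem:Phi}
There are a constant matrix $J$, an entire matrix function $\Phi$ and $\sigma_0>0$ such that
\begin{equation}\label{Phi}
J\Phi(s)=\Phi(s-1)\Delta(s),\qquad \|\Phi(s)^{\pm1}\|\le Ce^{C|\sigma|}\quad(\sigma\le-\sigma_0).
\end{equation}
The eigenvalues of $J$, with multiplicities, are the $\beta/|\beta|$, where $\beta$ runs over those of $B$.
\end{lemma}
\begin{proof}
Let $\Lambda\subset(0,\infty)$ be the discrete semigroup generated by the $\lambda_j$, and let $\Pi_\beta$ be the spectral projectors of $B$. We look for
$$
\Psi(s)=I+\sum_{\ell\in\Lambda}\Psi_\ell e^{\ell s},\qquad R(s)=B+\sum_{\ell\in\Lambda}R_\ell e^{\ell s}
$$
with $R(s)\Psi(s)=\Psi(s-1)\Delta(s)$. Put $\Psi_0=I$ and $\Psi_\ell=0$ for $\ell\notin\Lambda\cup\{0\}$. The condition is
$$
B\Psi_\ell-e^{-\ell}\Psi_\ell B+R_\ell=-\sum_{\ell'\in\Lambda,\ \ell'<\ell}R_{\ell'}\Psi_{\ell-\ell'}-\sum_je^{\lambda_j-\ell}\Psi_{\ell-\lambda_j}A_j .
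$$
The map $X\mapsto BX-e^{-\ell}XB$ preserves each block $\Pi_\beta X\Pi_{\beta'}$, and is invertible on it unless $\beta=e^{-\ell}\beta'$. We solve inductively, taking $\Psi_\ell=0$ on these exceptional blocks and $R_\ell=0$ on the others. Only finitely many $R_\ell$ are non-zero, and the inverse maps are bounded uniformly in $\ell$. Hence $\|\Psi_\ell\|\le C\sum_{\ell'\in\Lambda_0}\|\Psi_{\ell-\ell'}\|$ for a finite set $\Lambda_0\subset\Lambda$.

Choose $\sigma_0$ with $C\sum_{\Lambda_0}e^{-\ell'\sigma_0}\le\frac13$. Each initial partial sum $\Sigma$ of $\sum_\Lambda\|\Psi_\ell\|e^{-\ell\sigma_0}$ satisfies $\Sigma\le(1+\Sigma)/3$. Therefore $\|\Psi-I\|\le\frac12$ for $\sigma\le-\sigma_0$.

Let $D=\sum_\beta\ln|\beta|\,\Pi_\beta$. Then $e^{Ds}R_\ell e^{-Ds}=e^{-\ell s}R_\ell$, so that
$$
J:=e^{D(s-1)}R(s)e^{-Ds}=e^{-D}\Bigl(B+\sum_\ell R_\ell\Bigr)
$$
is constant. It is block triangular, with diagonal blocks $B\Pi_\beta/|\beta|$. The function $\Phi(s)=e^{Ds}\Psi(s)$ satisfies \eqref{Phi}, and this relation continues it to $\CC$.
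\end{proof}

Any pair $(J,\Phi)$ with these properties may be used below. Write the eigenvalues of $J$ as $e^{i\phi}$ with $-\pi<\phi\le\pi$. Let $P_\phi$ be the corresponding spectral projectors, and define $J^s$ with these arguments. Put
$$
P=\sum_{|\phi|<\pi/2}P_\phi,\qquad Q=I-P.
$$
The rank of $Q$ is the number of eigenvalues of $B$ with $\Re\beta\le0$. The function
$$
M(s)=\Gamma(s)\,\Phi(s)^{-1}J^{-s}
$$
satisfies $\Delta(s)M(s)=(s-1)M(s-1)$, and its poles lie in classes of $\Omega$. Define
$$
E(x)=\sum_{n\in\ZZ}\Res_{s=n}M(s)x^{-s},\qquad Y_\omega(x)=-\sum_{\rho\in\omega}\Res_{s=\rho}M(s)x^{-s}\quad(\omega\ne\ZZ).
$$
By Lemma \ref{lem:res} below, these are matrix solutions of \eqref{system}, and $Y_\omega$ is canonical.

\subsection{The connection formula}
The entire matrix solution with $F(0)=I$ is
\begin{equation}\label{F}
F(x)=\sum_{n\ge0}\Delta(1-n)\cdots\Delta(-1)\Delta(0)\,\frac{(-x)^n}{n!}.
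\end{equation}
Let $S\subset\tilde\CC^*$ be the sector on which $|\phi+\arg x|<\pi/2$ for all the arguments $\phi$ with $|\phi|<\pi/2$.

\begin{theorem}\label{thm:conn}
The function $F_0=F-E\,\Phi(0)$ is canonical of class $\ZZ$, and vanishes if $Z\cap\ZZ=\emptyset$. For $x\in S$,
\begin{equation}\label{conn}
F(x)=F_0(x)+E(x)\,Q\,\Phi(0)+{\sum_{\omega\ne\ZZ}}'\,Y_\omega(x)\,P\,\Phi(0).
\end{equation}
The series of brackets converges normally on compact subsets of $S$. If all eigenvalues of $B$ have positive real part, then $Q=0$ and only canonical solutions occur.
\end{theorem}

\begin{remark}\rm
Let $d=1$ and $B=1$. Then $S$ is the half-plane $\Re x>0$, and we can take $J=1$ and $\Phi(s)=\prod_{n\ge0}\Delta(s-n)$. A simple zero $\rho\notin\ZZ_{\le0}$ of $\Delta$ that is the only zero in its class contributes to \eqref{conn} the term
\begin{equation}\label{term}
-\frac{\Phi(0)\,\Gamma(\rho)}{\Delta'(\rho)\,\Phi(\rho-1)}\,x^{-\rho}G_\rho(1/x),\qquad G_\rho(z)=\sum_{n\ge0}\frac{(\rho)_n\,z^n}{\Delta(\rho+1)\cdots\Delta(\rho+n)}.
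\end{equation}
For \eqref{scalar} we have $\Delta(s)=1-q^{\mu-s}$, $\Delta'(\mu_k)=-2\pi/\kappa$, $\Phi(\mu_k-1)=(q;q)_\infty$ and $\Phi(0)=(\alpha;q)_\infty$. We recover \eqref{zhang}.
\end{remark}

\subsection{Arbitrary solutions and completeness}
A \emph{solution on} $[1,\infty)$ is a continuous function $u:[q,\infty)\to\CC^d$ that satisfies \eqref{system} for $x\ge1$. By the method of steps, each initial function in $\mathcal X=C([q,1];\CC^d)$ determines exactly one solution.

Let $\chi\ge1$ be the ratio of the largest to the smallest modulus of an eigenvalue of $A_m$. Let $\nu$ be the number of purely imaginary eigenvalues of $B$, with multiplicities. Put
$$
\eta=\max(0,\nu-\tfrac12),\qquad x_*=\chi\,q^{-\eta}.
$$
For a scalar equation, $x_*=1$ if $\Re B\ne0$, and $x_*=q^{-1/2}$ if $\Re B=0$.

\begin{theorem}\label{thm:all}
Let $u$ be a solution on $[1,\infty)$. There are a unique vector $\xi\in Q\CC^d$ and unique canonical solutions $u_\omega$ of class $\omega\in\Omega$ such that
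\begin{equation}\label{exp}
u(x)=E(x)\,\xi+{\sum_\omega}'u_\omega(x)
\end{equation}
locally uniformly on $(x_*,\infty)$. Moreover:
\begin{enumerate}
\item $\xi$ and the coefficients of the $u_\omega$ are continuous linear functions on $\mathcal X$, given by \eqref{V} and \eqref{coef};
\item \eqref{exp} holds in the sense of distributions on $(q,\infty)$;
\item if $u$ solves \eqref{system} on $(0,\infty)$, then \eqref{exp} holds locally uniformly on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:complete}
The closed linear span of the canonical solutions in $\mathcal X$ is the kernel of $u\mapsto\xi$. Its codimension is the number of eigenvalues of $B$ with $\Re\beta\le0$. For $v\in\CC^d$, it contains $Fv$ if and only if $Q\Phi(0)v=0$.
\end{theorem}

Apply this to \eqref{scalar} along the ray through $x_0$, where $B=x_0$ and $\Phi(0)=(\alpha;q)_\infty$. If $\Re x_0\le0$ and $F$ is not a polynomial, then $F$ is not a uniform limit on $[qx_0,x_0]$ of any linear combinations of the functions $x^{-\mu_k}G(\mu_k;q,1/x)$. So no choice of coefficients extends \eqref{zhang} beyond the open half-plane.

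\begin{remark}\rm
The hypothesis on $A_m$ is necessary. Suppose that $wA_m=0$ for a non-zero row vector $w$. By \eqref{system}, if $y$ is a uniform limit on $[q,1]$ of solutions on $(0,\infty)$, then $wy$ is $C^1$ on $[q/q_{m-1},1]$. These limits therefore form a subspace of infinite codimension.
\end{remark}

One may ask whether \eqref{exp} holds without brackets, and at every point where the equation holds. Both answers are negative.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item There is a real scalar equation with $B=1$ and $m=3$ for which the individual terms of \eqref{conn} are unbounded on every subinterval of $(0,\infty)$.
\item Let $\nu\in\{0,1\}$ and $\chi\ge1$. There are an equation with these invariants, with $m=1$ and $d\le2$ (and $d=1$ if $\chi=1$), and an admissible sequence, such that for each $x\in(0,x_*)$ the series \eqref{exp} diverges at $x$ for some solution $u$.
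\end{enumerate}
\end{theorem}

We do not claim that $x_*$ is optimal when $\nu\ge2$.

\section{Residue series and proof of Theorem \ref{thm:conn}}\label{sec:res}

\subsection{Growth of $\Phi$}
Put $g_a(\sigma)=a^\sigma e^{\lambda\sigma(\sigma+1)/2}$, so that $g_a(\sigma)=ae^{\lambda\sigma}g_a(\sigma-1)$.

\begin{lemma}\label{lem:growth}
Suppose that $0<a'<a$ and that the moduli of the eigenvalues of $A_m$ lie in $(a',a)$. Let $c\in\RR$. For $\sigma\ge c$ we have $\|\Phi(s)\|\le Cg_a(\sigma)$. We also have $\|\Phi(s)^{-1}\|\le C/g_{a'}(\sigma)$ for $\sigma\ge c$ on the lines $t=T_k$, uniformly in $k$, and on $K+\NN$ for each compact set $K$ disjoint from $Z+\ZZ$.
\end{lemma}
\begin{proof}
Start in a vertical strip where $\Phi^{\pm1}$ are bounded, and use
\begin{equation}\label{iter}
\Phi(s+n)=J^{-n}\Phi(s)\Delta(s+1)\cdots\Delta(s+n).
\end{equation}
Take an operator norm with $\|A_m\|<a$. By \eqref{Delta}, $\|\Delta(s)\|\le(a-\epsilon)e^{\lambda\sigma}$ for some $\epsilon>0$ and all large $\sigma$. The other factors are bounded in size and number, and $\|J^{\pm n}\|=O(n^d)$. This gives the first bound. The second follows in the same way, from a norm with $\|A_m^{-1}\|<1/a'$.
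\end{proof}

If $d_\phi$ is the rank of $P_\phi$, then
\begin{equation}\label{J}
\|J^sP_\phi\|\le C(1+|s|)^{d_\phi-1}e^{-\phi t}.
\end{equation}

\subsection{Solutions given by residues}
We shall use the difference equation
\begin{equation}\label{rec}
\Delta(s)U(s)-(s-1)U(s-1)=H(s).
\end{equation}
For $U=MV$ it is equivalent to
\begin{equation}\label{W}
V(s)-V(s-1)=W(s),\qquad W(s):=\frac{J^{s-1}\Phi(s-1)H(s)}{\Gamma(s)}.
\end{equation}

\begin{lemma}\label{lem:res}
Let $V$ and $H$ be entire, and suppose that $U=MV$ satisfies \eqref{rec}. Then
$$
\mathcal R_\omega(x)=\sum_{\rho\in\omega}\Res_{s=\rho}U(s)x^{-s}
$$
converges on $\tilde\CC^*$ to a solution of \eqref{system}. It is canonical if $\omega\ne\ZZ$, and $\mathcal R_\ZZ-EV(0)$ is canonical.
\end{lemma}
\begin{proof}
Since $W$ vanishes on $-\NN$, we have $V(-n)=V(0)$ for $n\in\NN$. Far to the left, the only poles of $U(s)x^{-s}$ are therefore the points $-n$, with residues
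\begin{equation}\label{leftres}
\Phi(-n)^{-1}J^nV(0)\,\frac{(-x)^n}{n!}=O\Bigl(\frac{C^n|x|^n}{n!}\Bigr).
\end{equation}
If $\rho\in\omega$ is far to the right, \eqref{rec} shows that $U(s+n)$ has the same polar part at $s=\rho$ as $(s)_n\Delta(s+n)^{-1}\cdots\Delta(s+1)^{-1}U(s)$. So the poles have bounded order, and the coefficients of their polar parts are $O(C^nn!\,e^{-\lambda n^2/2})$. This proves the convergence and the assertions on the form of $\mathcal R_\omega$. Finally, by \eqref{power},
$$
\cL\bigl(U(s)x^{-s}\bigr)=H(s)x^{-s}+(s-1)U(s-1)x^{-s}-sU(s)x^{-s-1},
$$
and the sum of the residues of the right-hand side over $\omega$ telescopes to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conn}}
By \eqref{iter}, the $n$th term of \eqref{F} is the residue of $M(s)\Phi(0)x^{-s}$ at $-n$ whenever $\Phi(-n)$ is invertible. This holds for large $n$. If $Z\cap\ZZ=\emptyset$, then $\Phi$ is invertible at every integer. The assertions on $F_0$ follow. It remains to show that the sum of all the residues of $M(s)Px^{-s}$ is zero.

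For $|t|$ bounded away from zero, Stirling's formula on $0\le\sigma\le1$ and the functional equation of $\Gamma$ give
$$
|\Gamma(s)|\le C|t|^{1/2}e^{-\pi|t|/2}\times\begin{cases}(1+|s|)^\sigma,&\sigma\ge0,\\ C^{|\sigma|}/\Gamma(1+|\sigma|),&\sigma\le0.\end{cases}
$$
Let $x$ stay in a compact subset of $S$. By \eqref{J}, there is $\delta>0$ such that
$$
\|J^{-s}Px^{-s}\|\le C^{1+|\sigma|}(1+|s|)^de^{(\pi/2-\delta)|t|}.
$$
Together with \eqref{Phi} and Lemma \ref{lem:growth}, this yields
$$
\int_{\RR+iT_k}\|M(s)Px^{-s}\|\,|ds|\le C\exp\bigl(-\delta|T_k|+C\ln^2(2+|T_k|)\bigr).
$$
The integrand also tends to zero on $K\pm n$ as $n\to\infty$, if $K$ is a vertical segment that avoids the classes of $\Omega$. So the sum of the residues between the lines $t=T_{k-1}$ and $t=T_k$ is, up to a factor $2\pi i$, the difference of the integrals along these lines. The resulting series converges normally and telescopes to zero.\hfill$\Box$

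\section{The difference equation of an arbitrary solution}\label{sec:diff}

Let $u$ be a solution on $[1,\infty)$, let $\|u\|$ be its norm in $\mathcal X$, and put $u_+=u\mathbf 1_{[1,\infty)}$. As distributions on $(0,\infty)$,
\begin{equation}\label{source}
\cL u_+=u(1)\delta_1+h,\qquad h(x)=\sum_jA_ju(q_jx)\mathbf 1_{[1,1/q_j)}(x).
\end{equation}
The formal Mellin transform of \eqref{source} is \eqref{rec}, with
$$
H(s)=u(1)+\hat h(s),\qquad \hat h(s)=\int_1^{1/q}h(x)x^{s-1}dx.
$$
By Plancherel's theorem,
\begin{equation}\label{H}
|H(s)|+\|\hat h(\sigma+i\,\cdot)\|_{L^2}\le C\|u\|\max(1,e^{\lambda\sigma}).
\end{equation}
In each vertical strip, the function $W$ of \eqref{W} therefore satisfies
\begin{equation}\label{Wbound}
|P_\phi W(s)|\le C\|u\|\,|t|^{d-1/2-\sigma}e^{\pi|t|/2-\phi t}\qquad(|t|\ge1).
\end{equation}

\subsection{An explicit solution}\label{sub:V}
Define
$$
K_\phi(z,s)=\begin{cases}\pi\cot\pi(z-s)\mp\pi i,&\pm\phi\ge\pi/2,\\ \pi\cot\pi(z-s)-\pi\cot\pi z,&|\phi|<\pi/2.\end{cases}
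$$
Write $z=\gamma+i\tau$. The second kernel equals $\pi\sin\pi s/(\sin\pi z\,\sin\pi(z-s))$. Thus, if $z$ and $z-s$ stay at a fixed distance from $\ZZ$,
\begin{equation}\label{K}
|K_\phi(z,s)|\le Ce^{-\pi|\tau-t|}\times\begin{cases}e^{\pm\pi(\tau-t)},&\pm\phi\ge\pi/2,\\ e^{\pi(|t|-|\tau|)},&|\phi|<\pi/2.\end{cases}
\end{equation}
For $\sigma>d+1$ and a non-integer $\gamma\in(\sigma,\sigma+1)$, put
\begin{equation}\label{V}
V(s)=\sum_\phi\frac1{2\pi i}\int_{\gamma+i\RR}K_\phi(z,s)P_\phi W(z)\,dz+\sum_{1\le n<\gamma}PW(n).
\end{equation}
The integrals converge absolutely, by \eqref{Wbound} and \eqref{K}.

\begin{lemma}\label{lem:V}
The function $V$ does not depend on $\gamma$, and extends to an entire solution of \eqref{W} with $PV(0)=0$. The map $u\mapsto V$ is linear and continuous from $\mathcal X$ to the space of entire functions. If $V_*$ is an entire solution of \eqref{W} that obeys bounds of the form \eqref{Wbound}, then $V=V_*-PV_*(0)$.
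\end{lemma}
\begin{proof}
When $\gamma$ increases across an integer $n$, the integrals change by $-PW(n)$ and the finite sum by $PW(n)$. The kernels are $1$-periodic in both variables and have residue $1$ at $z=s$. Moving the line from $\gamma-1$ to $\gamma$ therefore gives \eqref{W} for large $\sigma$, and \eqref{W} continues $V$ to $\CC$. For a large integer $N$ and $|\phi|<\pi/2$ we have $K_\phi(z,N)=0$. So $PV(N)=\sum_{n=1}^NPW(n)$, that is, $PV(0)=0$. Continuity follows from \eqref{H} and \eqref{Wbound}.

For the last assertion, take $\sigma$ large and $s\notin\ZZ$, and substitute $W(z)=V_*(z)-V_*(z-1)$ in \eqref{V}. By the residue theorem the integrals add up to $V_*(s)-PV_*(N)$, where $N=\lfloor\gamma\rfloor$. The finite sum is $PV_*(N)-PV_*(0)$.
\end{proof}

From now on $U=MV$. In the notation of Lemma \ref{lem:res}, we set
\begin{equation}\label{coef}
\xi=-V(0)\in Q\CC^d,\qquad u_\omega=-\mathcal R_\omega\quad(\omega\ne\ZZ),\qquad u_\ZZ=-\mathcal R_\ZZ-E\xi.
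\end{equation}
All the $u_\omega$ are canonical.

\subsection{Key lemma}\label{sub:key}

\begin{lemma}\label{lem:key}
Let $a$ exceed the spectral radius of $A_m$, and let $c\in\RR$. For $\sigma\ge c$ and all large $|t|$,
$$
|\Phi(s)U(s)|\le C\|u\|\,g_a(\sigma)\,e^{\lambda\eta\sigma}\min\bigl(1,e^{\lambda\sigma}/|t|\bigr).
$$
\end{lemma}
\begin{proof}
Assume that $\|u\|=1$. Put $\tilde U(s)=\Phi(s)U(s)=\Gamma(s)J^{-s}V(s)$ and $\sigma_t=\lambda^{-1}\ln|t|$.

\emph{Step 1: the range $\sigma_t\le\sigma\le\sigma_t+1$.} In \eqref{V}, choose $\gamma$ so that both $\gamma$ and $\gamma-\sigma$ are at distance at least $\frac18$ from $\ZZ$. Stirling's formula on the strip $[1,2]+i\RR$ and the functional equation give
\begin{equation}\label{Gamma}
|\Gamma(s)|\asymp\langle t\rangle^{\sigma-1/2}e^{-\pi|t|/2},\qquad |\Gamma(z)|\ge C^{-1}\langle\tau\rangle^{\gamma-1/2}e^{-\pi|\tau|/2}\quad(\tau\in\RR).
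\end{equation}
Indeed, each factor $|j+i\tau|$ with $j\ge1$ is at least $\langle\tau\rangle$, and $\sigma^3/t^2$ is bounded. By \eqref{J}, \eqref{K} and \eqref{Gamma},
$$
\Bigl\|\frac{\Gamma(s)}{\Gamma(z)}K_\phi(z,s)J^{z-s-1}P_\phi\Bigr\|\le C|t|^{\sigma-\gamma}w_\phi(\tau),
$$
where
$$
w_\phi(\tau)=\langle\tau-t\rangle^{d_\phi-1}\Bigl(\frac{\langle t\rangle}{\langle\tau\rangle}\Bigr)^{\gamma-1/2}\times\begin{cases}\exp\bigl(-\bigl||\phi|-\frac\pi2\bigr|\,|\tau-t|\bigr),&|\phi|\ne\pi/2,\\ \exp\bigl(-\frac\pi2(|\tau-t|+|t|-|\tau|)\bigr),&|\phi|=\pi/2.\end{cases}
$$
Treating $|\tau-t|\le|t|/2$ and $|\tau-t|>|t|/2$ separately, we find
$$
(\langle t\rangle/\langle\tau\rangle)^{\gamma-1/2}\le\exp\bigl(C|\tau-t|\,|t|^{-1}\ln^2|t|\bigr).
$$
So $w_\phi(\tau)\le Ce^{-\delta|\tau-t|}$ for some $\delta>0$, except when $|\phi|=\pi/2$ and $|\tau|>|t|$. In that case $d_\phi\le\nu$ and $\gamma$ is large, so $w_\phi(\tau)\le C|\tau|^{\nu-1}|t/\tau|^{\nu+1}$. In all cases
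$$
\|w_\phi\|_{L^1}\le C|t|^{1+\eta},\qquad \|w_\phi\|_{L^2}\le C|t|^\eta.
$$
Since $e^{\lambda\gamma}\asymp|t|$, \eqref{H} and the Cauchy--Schwarz inequality give
$$
\int_\RR w_\phi(\tau)\,|H(z)|\,d\tau\le C\|w_\phi\|_{L^1}+C|t|\,\|w_\phi\|_{L^2}\le C|t|^{1+\eta}.
$$
Also, by Lemma \ref{lem:growth},
$$
\|\Phi(z-1)\|\le Cg_a(\gamma-1)\le Cg_a(\sigma)\,e^{\lambda(\gamma+\sigma)(\gamma-\sigma-1)/2}\le Cg_a(\sigma)|t|^{\gamma-\sigma-1}.
$$
Multiplying these bounds, we see that the integrals in \eqref{V} contribute at most $Cg_a(\sigma)|t|^\eta$ to $|\tilde U(s)|$. The finite sum contributes at most $C\exp(-\delta|t|+C\ln^2|t|)$ for some $\delta>0$, because it lies in the range of $P$. As $|t|\asymp e^{\lambda\sigma}$, the lemma holds in this range.

\emph{Step 2: propagation.} Multiplying \eqref{rec} by $\Phi(s-1)$ gives
$$
J\tilde U(s)-(s-1)\tilde U(s-1)=\Phi(s-1)H(s)=O(g_a(\sigma)).
$$
Fix $t$ and let $f(\sigma)=|\tilde U(s)|/(g_a(\sigma)e^{\lambda\eta\sigma})$. For $\sigma\ge c$ we obtain
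$$
f(\sigma)\le C|s|e^{-\lambda\sigma}f(\sigma-1)+C,\qquad f(\sigma-1)\le Ce^{\lambda(\sigma-\sigma_t)}\bigl(f(\sigma)+1\bigr).
$$
Starting from Step 1, iterate the first inequality to the right and the second to the left. In each case the multiplier of $f$ is bounded, and it is less than $\frac12$ after a bounded number of steps. So $f$ is bounded on $[c,\infty)$, uniformly in $t$. The second inequality then gives $f(\sigma)\le Ce^{\lambda\sigma}/|t|$.
\end{proof}

Combining Lemma \ref{lem:key} with \eqref{Phi} and Lemma \ref{lem:growth}, we get two consequences. First, $U(s)=O(1/|t|)$ in every vertical strip contained in $\sigma\le-\sigma_0$. Second, for each $R>x_*$ and all large $|k|$,
\begin{equation}\label{horiz}
|U(\sigma+iT_k)|\le C\|u\|\,R^\sigma\min\bigl(1,e^{\lambda\sigma}/|T_k|\bigr)\qquad(\sigma\ge c).
\end{equation}

\section{End of the proof of Theorems \ref{thm:all} and \ref{thm:complete}}\label{sec:end}

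\subsection{Inversion and convergence}
Let $c\in\frac12+\ZZ$ with $c\le-\sigma_0-1$. Put
$$
v_c(x)=\frac1{2\pi i}\int_{c+i\RR}U(s)x^{-s}ds,\qquad p_c(x)=\sum_{n\in\ZZ,\ n<c}\Res_{s=n}U(s)x^{-s}.
$$
The integral is taken in the $L^2$ sense, so that $x^cv_c\in L^2(dx/x)$. By \eqref{leftres}, $p_c$ is entire and tends to zero locally uniformly as $c\to-\infty$.

\begin{lemma}\label{lem:inv}
We have $u_+=v_c-p_c$.
\end{lemma}
\begin{proof}
Shifting the line of integration shows that $v=v_c-p_c$ does not depend on $c$. Invert \eqref{rec} along $\sigma=c$, and also sum its residues, after multiplication by $x^{-s}$, at the integers $n<c$. We get
\begin{align*}
v_{c-1}'(x)+Bv_c(x)-\sum_jA_jv_c(q_jx)&=u(1)\delta_1+h,\\
p_{c-1}'(x)+Bp_c(x)-\sum_jA_jp_c(q_jx)&=0.
\end{align*}
Hence $\cL v=\cL u_+$.

By \eqref{rec} and \eqref{H}, $\|U\|_{L^2(c-1+i\RR)}\le C|c|^{-1}\|U\|_{L^2(c+i\RR)}+C$. So these norms stay bounded as $c\to-\infty$. For $x_1<1$ it follows that $\int_0^{x_1}|v_c|^2dx/x\le Cx_1^{-2c}\to0$. Thus $v=0$ on $(0,1)$.

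The function $y=v-u_+$ vanishes on $(0,1)$ and satisfies $\cL y=0$. On $(0,1/q_1)$ this reads $y'+By=0$, so $y=0$ there. By induction $y=0$ everywhere.
\end{proof}

By \eqref{rec}, $sU(s)+u(1)=\Delta(s+1)U(s+1)-\hat h(s+1)$, which is square integrable on $\sigma=c$. So $U(s)+u(1)/s$ is integrable there. The integral defining $v_c$ therefore converges at both ends, locally uniformly for $x>1$.

Let $K$ be a vertical segment that avoids the classes of $\Omega$. By \eqref{rec}, \eqref{Delta} and \eqref{H}, $U$ is bounded on $K+\NN$. For $x>x_*$ we may thus apply the residue theorem to the half-strip $\sigma>c$, $T_k<t<T_l$, with $k<0\le l$. By \eqref{horiz} and dominated convergence, the integrals along its horizontal sides tend to zero as $k\to-\infty$ and $l\to+\infty$, locally uniformly in $x$. With Lemma \ref{lem:inv} we obtain $u=-\sum'_\omega\mathcal R_\omega$. This is \eqref{exp}, with the coefficients \eqref{coef}. Assertion (1) of Theorem \ref{thm:all} follows from Lemma \ref{lem:V}.

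For assertion (2), let $y$ be the difference between $u$ and a partial sum of \eqref{exp}. For $x>1$,
\begin{equation}\label{back}
y(qx)=A_m^{-1}\Bigl(y'(x)+By(x)-\sum_{j<m}A_jy(q_jx)\Bigr).
\end{equation}
If $y\to0$ as a distribution on $(r,\infty)$, the same is therefore true on the half-line $x>\max(q,rq/q_{m-1})$. Finitely many steps lead from $x_*$ to $q$.

\subsection{Uniqueness}

\begin{lemma}\label{lem:bi}
Let $u=E\xi_0+y$, where $\xi_0\in Q\CC^d$ and $y$ is canonical of class $\omega_0$. Then \eqref{coef} gives $\xi=\xi_0$, $u_{\omega_0}=y$, and $u_\omega=0$ for $\omega\ne\omega_0$.
\end{lemma}
\begin{proof}
By linearity we may treat $E\xi_0$ and $y$ separately. Each has the form
$$
u=\sum_{n\in\ZZ}\sum_{l\le L}c_{n,l}\,x^{-\rho-n}\log^lx,\qquad c_{n,l}=O(\epsilon^{|n|})\text{ for every }\epsilon>0.
$$
For a single term $w$ of this sum, let $\tilde w(s)$ be the rational function that continues $\int_1^\infty w(x)x^{s-1}dx$. Integration by parts gives
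$$
\Delta(s)\tilde w(s)-(s-1)\tilde w(s-1)=H_w(s)+\widetilde{\cL w}(s),
$$
where $H_w$ is formed from $w$ as $H$ is from $u$. Summing over $w$ and using $\cL u=0$, we find that
$$
U_*(s)=\sum_{n,l}\frac{l!\,c_{n,l}}{(\rho+n-s)^{l+1}}
$$
satisfies \eqref{rec}. The residues of $-U_*(s)x^{-s}$ are exactly the terms of $u$.

Far to the left, $U_*$ has the same poles and polar parts as $-M\xi_0$. So $V_*=M^{-1}U_*$ is holomorphic there, and $V_*(-n)=-\xi_0$ for large $n$. By \eqref{W}, $V_*$ is entire and $V_*(0)=-\xi_0$. Since $U_*$ is bounded for large $|t|$, $V_*$ obeys bounds of the form \eqref{Wbound}. As $P\xi_0=0$, Lemma \ref{lem:V} gives $V=V_*$, so $U=U_*$.
\end{proof}

Under the dilation $x\mapsto rx$, $r>0$, we may keep $J$ and replace $\Phi(s)$ by $r^s\Phi(s)$. Then $E(x)$ becomes $E(rx)$, while $Q$, $\Omega$ and $x_*$ do not change. Suppose that a series of the form \eqref{exp} converges uniformly to zero on some interval $[qr,r]$. Dilate so that $r=1$, and apply the continuous functionals \eqref{coef}. By Lemma \ref{lem:bi}, all terms of the series vanish. This proves uniqueness.

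If $u$ solves \eqref{system} on $(0,\infty)$, dilation gives an expansion on $(rx_*,\infty)$ for every $r>0$. These expansions coincide by uniqueness. This proves assertion (3) and completes the proof of Theorem \ref{thm:all}.\hfill$\Box$

\subsection{Completeness}
Let $\mathcal X_0$ be the closed span of the canonical solutions. By Lemma \ref{lem:bi}, the map $u\mapsto\xi$ vanishes on $\mathcal X_0$ and sends $E\xi_0$ to $\xi_0$ for $\xi_0\in Q\CC^d$. It suffices to show that the closed subspace $\mathcal X_0+EQ\CC^d$ is dense.

The functions $y\in C^1([q,1];\CC^d)$ with $\cL y(1)=0$ are dense in $\mathcal X$. Formula \eqref{back} continues each of them backwards, in finitely many steps, to a continuous function on $[q^2,1]$ that solves \eqref{system} on $[q,1]$. So the bounded solution operator from $C([q^2,q];\CC^d)$ to $\mathcal X$ has dense range. The same holds at every scale, and hence for compositions of these operators. The restrictions of solutions on $[q^N,\infty)$ are therefore dense in $\mathcal X$, for every $N$. If $q^Nx_*<q$, they belong to $\mathcal X_0+EQ\CC^d$ by Theorem \ref{thm:all}.

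Finally, \eqref{conn} shows that the vector $\xi$ attached to $Fv$ is $Q\Phi(0)v$. Theorem \ref{thm:complete} is proved.\hfill$\Box$

\section{Two obstructions to convergence}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:sharp} (1)}
Let $\vartheta\in(0,1)$ be irrational, with $\operatorname{dist}(k\vartheta,\ZZ)\le e^{-k^2}$ for infinitely many $k\ge1$. Take the equation with
$$
\Delta(s)=(1-e^{s-1/2})(1-e^{\vartheta(s-1/2)}).
$$
All zeros lie on $\sigma=\frac12$, so $\Phi(0)\ne0$. For the integers $k$ above, $\rho=\frac12+2\pi ik$ is a simple zero, and
$$
|\Delta'(\rho)|\le2\pi e^{-k^2},\qquad |\Phi(\rho-1)|\le C,\qquad |\Gamma(\rho)|\ge e^{-\pi^2k}.
$$
So the coefficient in \eqref{term} has modulus at least $C^{-1}e^{k^2-\pi^2k}$.

We have $|\Delta(\rho+j)|\ge C^{-1}e^j$ for $j\ge1$, and $|(\rho)_n|\le2^{n+|\rho|}n!$. Hence $|G_\rho(z)|\le C_R2^{|\rho|}$ for $|z|\le R$. Let $I\subset(0,R)$ be a compact interval, and let $\varpi\in(0,1)$ be its harmonic measure at $0$ in $\{|z|<R\}\setminus I$. Since $\ln|G_\rho|$ is subharmonic,
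$$
1=|G_\rho(0)|\le\bigl(\max_I|G_\rho|\bigr)^\varpi\bigl(C_R2^{|\rho|}\bigr)^{1-\varpi}.
$$
Thus $\max_I|G_\rho|\ge e^{-Ck}$, and the terms \eqref{term} are unbounded on every interval.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:sharp} (2) for $\chi=1$}
Let $\mu=\frac12$ and $\alpha=q^\mu$. Let $b=e^{i\phi}$, where $\phi=\pi$ if $\nu=0$ and $\phi=\pi/2$ if $\nu=1$. Consider
\begin{equation}\label{ex}
y'(x)+by(x)=b\alpha\,y(qx),
\end{equation}
with $J=b$, $\Phi(s)=(\alpha q^{-s};q)_\infty$, and an admissible sequence that separates the $\mu_k$. By the Banach--Steinhaus theorem, it suffices to show that the functionals $u\mapsto u_{\mu_k}(x)$ have unbounded norms when $0<x<x_*$.

Fix $r\in(1,1/q)$. For $N\to\infty$, choose $k$ with $t=k\kappa=rq^{-N}+O(1)$. Put $s=\mu_k+N$ and $m_N=e^{(\phi-\pi/2)t}$. Since $W(\mu_k+n)=0$ for $n\ge1$,
$$
u_{\mu_k}(x)=V(s)\,Y_{\mu_k}(x),\qquad Y_{\mu_k}(x)=\frac{\Gamma(\mu_k)(bx)^{-\mu_k}}{\lambda\,(q;q)_\infty}\,G\Bigl(\mu_k;q,\frac1{bx}\Bigr).
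$$
In the series $G$, the ratio of the term of index $N+j$ to the term of index $N$ tends to $q^{j(j+1)/2}(-ir/(bx))^j$. It is dominated by a summable sequence, because consecutive terms have ratio $\asymp q^j$ for $j\le0$ and $O((1+j)q^j)$ for $j\ge0$. By Jacobi's triple product, the sum of the limits over $j\in\ZZ$ is non-zero unless $ir/(bx)\in q^\ZZ$. We exclude these values of $r$. Then
\begin{equation}\label{Ysize}
|Y_{\mu_k}(x)|\asymp m_N\,q^{-N(N-1)/2}(r/x)^N.
\end{equation}

Now let $u(1)=0$. By Euler's identity,
$$
\Phi(z-1)=\sum_{n\ge0}p_nq^{-nz},\qquad p_n=\frac{(-\alpha)^nq^{n(n+1)/2}}{(q;q)_n}.
$$
Put $X_n=bq^{-n}y$, so that $W(z)=b^{-1}\int_1^{1/q}h(y)\sum_np_nX_n^z\,\Gamma(z)^{-1}\,dy/y$. Put also
$$
e(z,X)=\sum_{j\ge0}\frac{X^j}{(z)_{j+1}}=\int_0^1(1-v)^{z-1}e^{Xv}dv\qquad(\Re z>0).
$$
For $\arg X=\phi$, the entire function $-X^{z+1}e(z,X)/\Gamma(z)$ solves \eqref{W} with right-hand side $X^z/\Gamma(z)$, and obeys bounds of the form \eqref{Wbound}. The argument of Lemma \ref{lem:V} and Fubini's theorem give
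$$
V(s)=-\int_1^{1/q}h(y)\psi(y)\,dy,\qquad \psi(y)=\frac1{\Gamma(s)}\sum_{n\ge0}p_nq^{-n}X_n^s\,e(s,X_n).
$$
As $h(y)=b\alpha u(qy)$, the functional $V(s)$ has norm at least $\alpha\|\psi\|_{L^1(1,1/q)}$. Let $\psi_N=p_Nq^{-N}X_N^s/(t\Gamma(s))$. Using $q^{\mu_k}=\alpha$ and \eqref{Gamma}, we get
$$
\psi=\psi_N\sum_{j\ge-N}(-1)^jq^{j(j-1)/2}\frac{(q;q)_N}{(q;q)_{N+j}}\;t\,e(s,X_{N+j}),\qquad |\psi_N(y)|\asymp\frac{q^{N(N+1)/2}}{m_N}\Bigl(\frac yr\Bigr)^N.
$$

\emph{The case $b=-1$.} Write the integrand of $e(s,X)$ as $e^{f(v)}$. For $X<0$ we have $|f'|\ge t/(1-v)$, $|f''|=|s-1|/(1-v)^2$ and $\int_0^1|e^f|\le1/N$. One integration by parts gives $e(s,X)=(s-1-X)^{-1}+O(1/(tN))$, uniformly in $X$. Hence
$$
\frac{\psi(y)}{\psi_N(y)}\longrightarrow\sum_{j\in\ZZ}\frac{(-1)^jq^{j(j-1)/2}}{i+q^{-j}y/r}
$$
uniformly on $[1,1/q]$. The limit is meromorphic on $\CC^*$ and has poles, so it does not vanish identically on any interval. By \eqref{Ysize}, the norm of $u\mapsto u_{\mu_k}(x)$ is at least $C^{-1}(qy_0/x)^N$, for any fixed $y_0\in(1,1/q)$. With $y_0$ close to $1/q$, this is unbounded for $x<1$.

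\emph{The case $b=i$.} Here $m_N=1$. Choose $\delta>0$ with $r(1+2\delta)<1/q$ and $1+2\delta<q^{-1/2}$, and let $1+\delta\le y/r\le1+2\delta$. For $n<N$ the ratio $|X_n|/t$ is bounded by a constant less than $1$, so the series gives $e(s,X_n)=O(1/t)$. For $n\ge N$ we use the incomplete Gamma identity
$$
e(s,X)=\Gamma(s)X^{-s}e^X-\frac1X\int_0^\infty(1+v/X)^{s-1}e^{-v}dv.
$$
As $|\log(1+v/X)|\le v/|X|$ for imaginary $X$, the last term is at most $1/(|X|-|s-1|)=O(1/t)$ in modulus. Therefore
$$
\psi=\sum_{n\ge N}p_nq^{-n}e^{X_n}+O(|\psi_N|).
$$
The sum is dominated by its first term, of modulus $\asymp q^{N^2/2}$, while $\psi_N=o(q^{N^2/2})$. By \eqref{Ysize}, the norm of $u\mapsto u_{\mu_k}(x)$ is at least $C^{-1}(q^{1/2}r/x)^N$. With $r$ close to $1/q$, this is unbounded for $x<q^{-1/2}$.

\subsection{Proof of Theorem \ref{thm:sharp} (2) for $\chi>1$}
Choose $\epsilon\in\CC$ with $|\epsilon|=1/\chi$ and $b\epsilon\notin i\RR$. Choose $\beta$ close to $\epsilon$ with $\beta/\epsilon\notin\RR$. Consider the system formed by \eqref{ex} for $y_1$ and
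$$
y_2'(x)+b\beta\,y_2(x)-b\,y_1(x)=b\alpha\epsilon\,y_2(qx).
$$
Its invariants are $\nu$ and $\chi$, and $Z\cap\ZZ=\emptyset$. The new characteristic roots have imaginary parts different from those of the $\mu_k$, so an admissible sequence can isolate each $\mu_k$ with $k\ne0$.

The canonical solutions of class $\mu_k$ are the multiples of
$$
(bx)^{-\mu_k}\sum_{n\ge0}(\mu_k)_n\binom{v_n}{w_n}(bx)^{-n},
$$
where $v_0=1$, $w_{-1}=0$, and
$$
(1-q^{-n})v_n=v_{n-1}\quad(n\ge1),\qquad (\beta-\epsilon q^{-n})w_n=w_{n-1}+v_n\quad(n\ge0).
$$
With $\pi_n=\prod_{j=0}^n(\beta-\epsilon q^{-j})$ and $\pi_{-1}=1$, we have
$$
\pi_nw_n=\sum_{l=0}^n\pi_{l-1}v_l\longrightarrow1+O(|\beta-\epsilon|)\neq0.
$$
Hence $w_n\sim L\epsilon^{-n}v_n$ with $L\ne0$. The proof of \eqref{Ysize} then applies to the second component, with $\epsilon x$ in place of $x$. This multiplies the estimate by $\chi^N$.

The function $E\xi$ is entire, so its first component is a multiple of the entire solution of \eqref{ex}. By uniqueness, the first component of $u_{\mu_k}$ is the corresponding term in the scalar expansion of $u_1$. The lower bounds of the previous subsection are therefore multiplied by $\chi^N$, and they are unbounded for $x<\chi q^{-\eta}=x_*$.\hfill$\Box$

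\end{document}
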